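\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\plc}{\mathbb{CP}^2}
\newcommand{\drc}{\mathbb{CP}^1}
\newcommand{\plr}{\mathbb{RP}^2}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cerc}{\mathbb{S}^1}
\newcommand{\SxS}{\mathbb{S}^2 \times \mathbb{S}^2}
\newcommand{\TetCS}{\Theta_{\mathrm{CS}}}
\newcommand{\TetBC}{\Theta_{\mathrm{BC}}}
\newcommand{\eqt}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\title{On a symmetry of the exotic monotone tori\\ in $\plc$ and $\SxS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of Gadbled's theorem that the torus of
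Chekanov and Schlenk is Hamiltonian isotopic to the torus given by
Biran's circle bundle construction, in $\plc$ and in $\SxS$. The same
argument applies to both manifolds: in suitable unitary coordinates,
a reflection shows that Biran's torus is itself a Chekanov--Schlenk
torus.
\footnotetext{MSC classification: 53D05, 53D12.}
\end{abstract}

\section*{Introduction}

A Lagrangian submanifold is monotone when the area of the discs it
bounds is a fixed positive multiple of their Maslov index. The standard
examples in $\cc^2$, $\plc$ and $\SxS$ are the Clifford tori, and a
monotone torus is called exotic when no Hamiltonian isotopy takes it to
a Clifford torus. The first exotic torus was found in $\cc^2$ by
Chekanov~\cite{Ch}, and another description of it is due to Eliashberg
and Polterovich~\cite{ElP}.

We are concerned with two constructions in $\plc$ and $\SxS$. Chekanov
and Schlenk~\cite{CS} take the orbit of a plane curve under a circle
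action in a Darboux chart. Biran and Cornea~\cite{BC},
following~\cite{Bi2}, view a dense open set as a disc bundle over a
symplectic sphere $\Sigma$ and take a circle bundle over an equator
of~$\Sigma$. The result we reprove is the following.

\begin{thmintro}[Gadbled~\cite{Ga}]
In each of $\plc$ and $\SxS$, the Chekanov--Schlenk torus and the
Biran--Cornea torus are Hamiltonian isotopic.
\end{thmintro}

Gadbled's proof goes through a variant of Chekanov's original torus.
In $\plc$ it relies on Biran's remark that the fibres of the disc bundle
are halves of lines with real equations, and in $\SxS$ on an auxiliary
surface tangent to $\Sigma$ along a circle. Oakley and Usher~\cite{OU}
gave a second proof, as part of a wider comparison of tori. For each
manifold they construct an explicit symplectic embedding of the disc
bundle, derive equations for Biran's torus (in $\SxS$, those of the
torus of Entov and Polterovich~\cite{EnP}), and then compare the result
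with the torus of Chekanov and Schlenk. Related comparisons by
symplectic reduction can be found in~\cite{Ki} and~\cite{BP}.

The idea here is to use one more symmetry. We place $\Sigma$ so that it
is invariant both under the circle action of Chekanov and Schlenk and
under the reflection exchanging their two coordinates. This reflection
fixes one fibre of the disc bundle pointwise, and so forces it into the
half disc where Chekanov and Schlenk draw their curve. Rotating this
fibre gives an equality of tori. We need no formula for the embedding
of the disc bundle or for the resulting curve, and no intermediate
torus.

The unitary changes of coordinates, and the plan of comparing two curves
in one fibre before rotating them, come from~\cite{Ga}. Equivariance of
the disc bundle is the guiding principle of~\cite{OU}. What we add is
the reflection argument, which replaces the computations of both papers.

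Section~\ref{sec:constructions} recalls the two constructions and the
standard reason why they do not depend on the curves chosen.
Section~\ref{sec:proof} proves the theorem.

\section{The two constructions}
\label{sec:constructions}

We keep the normalisations of~\cite{Ga}. The plane $\cc$ carries the
form $\omega_\cc=\frac1\pi\,dx\wedge dy$, so that the open unit disc $D$
has area~$1$. The K\"ahler manifold $(W,\omega)$ and the number $a$ are
one of the following:
\begin{itemize}
\item $W=\plc$, with lines of area $2$, and $a=\frac13$;
\item $W=\SxS=\drc\times\drc$, with factors of area $1$, and
$a=\frac14$.
\end{itemize}
Homogeneous coordinates are written $[z_0:z_1:z_2]$ in the first case
and $([z_0:w_0],[z_1:w_1])$ in the second.

\subsection{The torus of Chekanov and Schlenk}

The standard symplectic embedding $e:D\times D\to W$ sends $(z_0,z_1)$ to
$$
\Big[z_0:z_1:\sqrt{2-|z_0|^2-|z_1|^2}\,\Big]
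\quad\text{or}\quad
\Big(\big[z_0:\sqrt{1-|z_0|^2}\,\big],\big[z_1:\sqrt{1-|z_1|^2}\,\big]\Big).
$$
Let $\rho_\theta:W\to W$ multiply $z_0$ by $e^{i\theta}$ and $z_1$ by
$e^{-i\theta}$, leaving the other homogeneous coordinates unchanged. Put
$$
\delta(z)=e(z,z) \quad (z\in D),\qquad D_+=\{z\in D \mid \re z>0\}.
$$
Then $\delta$ is an embedding and $\delta^*\omega=2\omega_\cc$. If
$\gamma$ is the boundary of a smoothly embedded closed disc of area $a$
in $D_+$, the Chekanov--Schlenk torus is
$$
\TetCS(\gamma)=\bigcup_\theta\rho_\theta\big(\delta(\gamma)\big)
=\big\{e(e^{i\theta}z,e^{-i\theta}z) \mid \theta\in[0,2\pi],\ z\in\gamma\big\}.
$$

\subsection{The torus of Biran and Cornea}

In $\plc$, let $\Sigma$ be the conic $z_0^2+z_1^2+z_2^2=0$ and let
$\Delta=\plr$. In $\drc\times\drc$, let $\Sigma$ be the diagonal
$z_0w_1=z_1w_0$ and let $\Delta$ be the antidiagonal
$z_0\bar z_1+w_0\bar w_1=0$. In both cases the sphere $\Sigma$ is a
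polarisation of degree one of $W$, with skeleton $\Delta$, in the sense
of~\cite{Bi1}.

Let $\pi:E\to\Sigma$ be the open unit disc bundle in the Hermitian
normal bundle $N$ of $\Sigma$, with the symplectic form
$$
\omega_0=\pi^*(\omega|_\Sigma)+d(r^2\alpha).
$$
Here $r$ is the norm in the fibres, and $\alpha$ is the connection form,
with integral $1$ around the fibres and
$d\alpha=-\pi^*(\omega|_\Sigma)$. A disc of radius $r$ in a fibre has
area $r^2$. The construction rests on Biran's decomposition theorem,
which in our two cases reads as follows.

\begin{thm}[{Biran~\cite[Theorem 2.6.A]{Bi1}; see also
\cite[Section 1.5]{Bo}}]
There is a canonical symplectomorphism
$F:(E,\omega_0)\to(W\setminus\Delta,\omega)$ which is the identity
on~$\Sigma$.
\end{thm}

Canonical means that the decomposition is determined by the K\"ahler
manifold $W$ and the curve $\Sigma$ alone. A holomorphic isometry $g$ of
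$W$ therefore carries the decomposition for $\Sigma$ to the
decomposition for $g(\Sigma)$. In particular,
\begin{equation}
\label{eq:natural}
g\circ F=F\circ g_N \qquad\text{whenever } g(\Sigma)=\Sigma,
\end{equation}
where $g_N$ is the unitary automorphism of $N$ induced by $dg$.

An equator of $\Sigma$ is a smoothly embedded circle $\eqt$ whose two
sides have the same area. The Biran--Cornea torus over $\eqt$ is
$$
\TetBC(\eqt)=F\big(\pi^{-1}(\eqt)\cap\{r^2=2a\}\big).
$$

\subsection{Changing the curves}

We use a classical fact about surfaces. In an open disc or a sphere with
an area form, two smoothly embedded closed discs of equal area are
related by a compactly supported Hamiltonian isotopy.\footnote{%
See~\cite[Proposition A.1]{AS} for closed surfaces. In both cases,
start with a compactly supported smooth isotopy $f_t$ taking the first
disc $U$ to the second, and let $\tau$ be the area form. As the areas
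agree, $f_1^*\tau-\tau$ has a compactly supported primitive vanishing on
$T\partial U$, so Moser's method makes $f_1$ area preserving without
changing $f_1(U)$. Moser's method with parameters then makes every $f_t$
area preserving, and the isotopy is Hamiltonian because $H^1_c=0$.}
The next lemma is the usual lifting of such an isotopy from a reduced
space.

\begin{lem}
\label{lem:choices}
Up to Hamiltonian isotopy of $W$, the torus $\TetCS(\gamma)$ does not
depend on $\gamma$, and the torus $\TetBC(\eqt)$ does not depend
on~$\eqt$.
\end{lem}

\begin{proof}
Each torus is the preimage of its curve under a circle bundle
$q:Y\to S$, where $Y$ is an embedded hypersurface of $W$ and
$\omega|_Y=q^*\tau$ for an area form $\tau$ on $S$:
\begin{itemize}
\item for $\TetCS$, take
$Y=\{\rho_\theta\delta(z)\mid z\in D_+\}\cong\cerc\times D_+$,
$S=D_+$ and $\tau=2\omega_\cc$;
\item for $\TetBC$, take $Y=F(\{r^2=2a\})$, $S=\Sigma$ and
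$\tau=(1-2a)\,\omega|_\Sigma$.
\end{itemize}
Let $k_t$ be a compactly supported Hamiltonian on $S$ whose flow takes
one choice of curve to another. Extend the compactly supported function
$k_t\circ q$ from $Y$ to a Hamiltonian $K_t$ on $W$. If $v\neq0$ is
tangent to a fibre of $q$, then $TY$ is the $\omega$-orthogonal of $v$.
Since $dK_t(v)=0$, the field $X_{K_t}$ is tangent to $Y$. Restricting
the equation $\iota_{X_{K_t}}\omega=dK_t$ to $Y$ gives
$q_*X_{K_t}=X_{k_t}$. The fibres being compact, the flow of $K_t$
preserves $Y$ and covers the flow of $k_t$. It thus takes one torus to
the other.
\end{proof}

\section{The Hamiltonian isotopy}
\label{sec:proof}

We keep the chart $e$ fixed and move $\Sigma$ and $\Delta$ by a unitary
transformation. This is a holomorphic isometry, so it takes
Biran--Cornea tori to Biran--Cornea tori. It is also a Hamiltonian
diffeomorphism, since the unitary groups are connected. We may therefore
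prove the theorem for the new $\Sigma$ and $\Delta$, which we describe
now together with the reflection $\sigma$.

\subsection{Coordinates in the projective plane}

Substituting $\big(\frac{z_0-z_1}{\sqrt2},\frac{i(z_0+z_1)}{\sqrt2},z_2\big)$
for $(z_0,z_1,z_2)$ gives
$$
\Sigma=\{2z_0z_1=z_2^2\},\qquad
\Delta=\{[z:-\bar z:t] \mid z\in\cc,\ t\in\rr\}.
$$
Let $\sigma$ exchange $z_0$ and $z_1$. Its fixed points are the points
$\delta(z)$ and the two points $[1:\pm1:0]$, which lie in $\Delta$.
Moreover $\delta(z)\in\Delta$ exactly when $z=-\bar z$. We use the
affine coordinates $u_k=\sqrt2\,z_k/z_2$, for $k=0,1$.

\subsection{Coordinates in the product of spheres}

Exchanging $z_1$ and $w_1$ gives
$$
\Sigma=\{z_0z_1=w_0w_1\},\qquad
\Delta=\{z_0\bar w_1+w_0\bar z_1=0\}.
$$
Let $\sigma$ exchange the two factors. Its fixed points are the points
$\delta(z)$ and the point $([1:0],[1:0])$, which lies in $\Delta$. Again
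$\delta(z)\in\Delta$ exactly when $z=-\bar z$. We use the affine
coordinates $u_k=z_k/w_k$, for $k=0,1$.

\subsection{Biran and Cornea's torus is a Chekanov--Schlenk torus}

From here on the two manifolds need not be distinguished. In both of
them $\Sigma$ is the closure of the curve $u_0u_1=1$, and the
holomorphic isometries
$$
\rho_\theta(u_0,u_1)=(e^{i\theta}u_0,e^{-i\theta}u_1),\qquad
\sigma(u_0,u_1)=(u_1,u_0)
$$
preserve it. We have also just seen that
\begin{equation}
\label{eq:fix}
\operatorname{Fix}(\sigma)\setminus\Delta
\quad\text{has two components,}\quad
\delta(D_+) \text{ and } \delta(-D_+).
\end{equation}
Let $x=\delta(1/\sqrt2)$. This is the point $u_0=u_1=1$ of $\Sigma$. Its
orbit under $\rho$ is the circle $\eqt_0=\Sigma\cap\{|u_0|=1\}$, which
is an equator because $\sigma$ exchanges its two sides.

\begin{prop}
\label{prop:equal}
There is a curve $\gamma_0$, bounding a disc of area $a$ in $D_+$, such
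that $\TetBC(\eqt_0)=\TetCS(\gamma_0)$.
\end{prop}

\begin{proof}
The reflection $\sigma$ fixes $x$ and preserves the function $u_0u_1$,
whose differential at $x$ identifies $N_x$ with $\cc$. So $\sigma_N$ is
the identity on $N_x$, and by~\eqref{eq:natural} the fibre $F(E_x)$ is
fixed pointwise by $\sigma$. This fibre is connected, contains $x$ and
avoids $\Delta$. By~\eqref{eq:fix},
$$
F(E_x)\subset\delta(D_+).
$$
Hence $\delta^{-1}\circ F$ is a symplectic embedding of
$(E_x,\omega_0)$ into $(D_+,2\omega_\cc)$. The circle
$c=E_x\cap\{r^2=2a\}$ bounds a disc of area $2a$, so its image
$\gamma_0$ bounds a disc of $\omega_\cc$-area $a$ in $D_+$.

Finally, $(\rho_\theta)_N$ takes $c$ to the circle of the same radius
over $\rho_\theta(x)$. Using~\eqref{eq:natural} once more,
\[
\TetBC(\eqt_0)=\bigcup_\theta\rho_\theta\big(F(c)\big)
=\bigcup_\theta\rho_\theta\big(\delta(\gamma_0)\big)=\TetCS(\gamma_0).
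\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
Let $\eqt$ be any equator and $\gamma$ any curve bounding a disc of area
$a$ in $D_+$. Writing $\sim$ for Hamiltonian isotopy,
Lemma~\ref{lem:choices} and Proposition~\ref{prop:equal} give
\[
\TetBC(\eqt)\sim\TetBC(\eqt_0)=\TetCS(\gamma_0)\sim\TetCS(\gamma).
\qedhere
\]
\end{proof}

The proof is complete. The two remarks below extend the statement and
are not needed for it.

\begin{rem}
Monotonicity was never used. The theorem holds for every
$a\in(0,\frac12)$.
\end{rem}

\begin{rem}
One may replace Biran's map $F$ by any symplectomorphism
$F':E\to W\setminus\Delta$ which is the identity on $\Sigma$. To see
this, put $\psi=F^{-1}\circ F'$ and $T=F^{-1}(\TetBC(\eqt))$. As
$\Sigma$ is a sphere, the normal derivative of $\psi$ is homotopic to
the identity through symplectic automorphisms of $N$. By the uniqueness
of symplectic tubular neighbourhoods, $\psi$ then agrees near $\Sigma$
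with a compactly supported Hamiltonian diffeomorphism of $E$. So we may
assume that $\psi$ is the identity near $\Sigma$.

With $s=1-r^2$ and $P$ the unit circle bundle of $N$, we have
$E\setminus\Sigma=P\times(0,1)$ and $\omega_0=-d(s\alpha)$. Extend
$\psi$ by the identity to $P\times(0,\infty)$ and let $m_t(p,s)=(p,ts)$.
For $0<t\le1$, the symplectomorphism $\psi_t=m_t\circ\psi\circ m_t^{-1}$
is the identity near $\{s\ge t\}$, and so defines a symplectomorphism of
$E$. We have $\psi_1=\psi$ and $\psi_{1-2a}(T)=T$. Since $E$ is simply
connected, this path is generated by a Hamiltonian. Cutting it off
outside a neighbourhood of the trace of $T$ and transporting it by $F$
gives $F'(T)\sim F(T)$.
\end{rem}

\end{document}
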